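\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Ai}{\mathcal A}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Di}{\mathcal D}
\newcommand{\Ji}{\mathcal J}
\newcommand{\Oi}{\mathcal O}
\newcommand{\Ri}{\mathcal R}
\newcommand{\Si}{\mathcal S}
\newcommand{\Ti}{\mathcal T}
\newcommand{\Kt}{\mathcal K_{\rm tot}}
\newcommand{\dt}{d_{\rm tot}}
\newcommand{\dpa}{d_{\rm part}}
\newcommand{\ds}{d_{\rm sqz}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ov}{\overline}
\newcommand{\tu}[1]{^{\langle #1\rangle}}
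\newcommand{\seg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\diam}{diam}

\title{Skorokhod topologies on path space with arbitrary jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freeman and Swart studied cadlag paths with varying domains whose jumps are filled in by a proper betweenness. Their main theorem says that the resulting path space is Polish and that its topology is generated by the Hausdorff distance between sets of ordered pairs. We let jumps be filled in by an arbitrary rule and give necessary and sufficient conditions for both conclusions. Over a Polish state space, path space is Polish if and only if the allowed jumps can be described by countably many implications between open hereditary sets. Ordered $m$-tuples generate the topology if and only if they determine each allowed jump. For jumps that visit each point at most $r\geq2$ times, the optimal value of $m$ is $2r+1$. As applications, we find exactly which betweennesses give a Polish space, remove the properness assumption for spaces with unique geodesics, and extend the theory to laglad functions, which Freeman and Swart posed as an open problem.
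\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The J1 and M1 topologies, which Skorokhod \cite{Sko56} defined for cadlag functions (right continuous functions with left limits), express two views of what happens during a jump. In the first, the function passes directly from its old value to its new value. In the second, it runs through the interval between them. Both topologies are Polish, so that both directions of Prokhorov's theorem are available. We refer to \cite{Bil99,Whi02} for the classical theory.

With applications to the Brownian web in mind, Freeman and Swart \cite{FS23} extended these topologies to a \emph{path space}, in which each function has its own closed domain. They fill in jumps with the segments of a \emph{betweenness}, and regard the filled graph as a totally ordered compact set. They compare two graphs by a metric $\dt$, based on order preserving matchings, and by a simpler metric $\dpa$, the Hausdorff distance between the sets of ordered pairs. Their main result \cite[Thm~1.9]{FS23} assumes that the betweenness is \emph{proper}, which means that segments are compact and depend continuously on their endpoints. It states that $\dt$ and $\dpa$ then generate the same topology, and that this topology is Polish if the state space is.

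Several natural kinds of jumps fall outside this theorem. Unique geodesics need not depend continuously on their endpoints \cite[Exercise~I.3.14]{BH99}, and are covered in \cite{FS23} only if closed balls are compact. The path functions used for canonical differential equations \cite{CF19} need not satisfy the axioms of a betweenness. A \emph{laglad} function, whose value at a given time may differ from both one-sided limits, can return to the same point within one jump, so its graph is not an ordered set. The extension to laglad functions is an open problem in \cite[Section~1.7]{FS23}.

In this paper, the set of allowed jumps is arbitrary. Theorem~\ref{T:Pol} determines exactly when the path space is Polish, and Theorem~\ref{T:met} determines exactly when its topology is generated by $\dpa$, or by the analogue of $\dpa$ for $m$-tuples. The rest of this section contains the statements of our results, and Sections \ref{S:chain}--\ref{S:main} contain their proofs.

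\subsection{Chains and paths}

Throughout, $\X$ is a nonempty metrisable space and $d$ is a metric generating its topology. A \emph{line} is a nonempty compact Hausdorff space $L$ with a total order that is closed in $L^2$. Its topology is then the order topology. A totally ordered set is a line in its order topology if and only if each of its subsets has a supremum.

A \emph{monotone correspondence} between lines $L$ and $L'$ is a set $R\subset L\times L'$ that is totally ordered by the product order and projects onto both factors. For continuous maps $\ga\colon L\to\X$ and $\ga'\colon L'\to\X$, set
\begin{equation}\label{dtot}
\dt(\ga,\ga'):=\inf_R\sup_{(p,p')\in R}d\big(\ga(p),\ga'(p')\big),
\end{equation}
where $R$ runs through the monotone correspondences. We call the supremum the \emph{distortion} of $R$. A \emph{chain} is a class of such maps at distance zero from each other, and its members are its \emph{parametrisations}. We write $\Ci(\X)$ for the space of chains. For a chain $c$ with parametrisation $\ga$, we put
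\[
c^-:=\ga(\min L),\quad c^+:=\ga(\max L),\quad
c\tu m:=\big\{(\ga(p_1),\ldots,\ga(p_m)):p_1\leq\cdots\leq p_m\big\}.
\]
We say that $c$ goes \emph{from $c^-$ to $c^+$}, and call the elements of $c\tu m$ its \emph{$m$-tuples}. The \emph{range} of $c$ is $c\tu1$, and $\diam c$ is the diameter of the range. We let $d\tu m(c,e)$ be the Hausdorff distance between $c\tu m$ and $e\tu m$, for the maximum metric on $\X^m$.

A \emph{word} $x_1\cdots x_k$ with letters in $\X$ defines a chain with $L=\{1,\ldots,k\}$. We identify points of $\X$ with constant chains. The \emph{concatenation} $ab$ of two chains is obtained by placing one line after the other. It is \emph{matched} if $a^+=b^-$.

\begin{prop}[The space of chains]\label{P:chain}
Formula (\ref{dtot}) defines a pseudometric, and the notions above do not depend on the parametrisation. The topological space $\Ci(\X)$ does not depend on the choice of $d$, and is Polish if $\X$ is. One has $d\tu m\leq\dt$ for all $m$, and a chain is determined by the sequence $(c\tu m)_{m\geq1}$.
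\end{prop}

The chains with an injective parametrisation form the space $\Kt(\X)$ of totally ordered compact sets from \cite{FS23}. On this subspace, $\dt$ is the metric of that name in \cite{FS23}, and $\dpa=d\tu2$.

We recall that the \emph{squeezed space} is $\Ri(\X):=(\X\times\R)\cup\{(\ast,-\infty),(\ast,\infty)\}$, with the metrisable topology in which $(x_n,t_n)\to(x,t)$ means that $t_n\to t$ and, if $t$ is finite, $x_n\to x$. It is Polish if $\X$ is \cite[Lemma~1.1]{FS23}. We fix a metric $\ds$ for it. A \emph{path} is a chain $\pi$ in $\Ri(\X)$ with a parametrisation $(\xi,\tau)\colon L\to\Ri(\X)$ whose time coordinate $\tau$ is nondecreasing. This is a closed condition on $\pi\tu2$, so the paths form a closed subset $\Pi_\ast(\X)$ of $\Ci(\Ri(\X))$. We call the topology generated by $\dt$ on any set of paths the \emph{Skorokhod topology}.

Write $\hat I(\pi):=\tau(L)$ and $I(\pi):=\hat I(\pi)\cap\R$. If a compact interval $[s,t]\subset\R$ meets $I(\pi)$, then we let $\pi[s,t]\in\Ci(\X)$ be the restriction of $\xi$ to $\tau^{-1}([s,t])$. We call $\pi[t]:=\pi[t,t]$ the \emph{jump} of $\pi$ at time $t$.

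\begin{lemma}[Paths and their jumps]\label{L:glue}
The chains $\pi[s,t]$ are well defined, and a path is determined by $\hat I(\pi)$ and its jumps. Let $\hat I\subset[-\infty,\infty]$ be closed and nonempty, and let $I:=\hat I\cap\R$. Chains $(c_t)_{t\in I}$ are the jumps of a path with $\hat I(\pi)=\hat I$ if and only if for each $t\in I$, one has $c_s\to c_t^-$ as $s\uparrow t$ and $c_s\to c_t^+$ as $s\downarrow t$ in $I\setminus\{t\}$.
\end{lemma}

A \emph{jump rule} is any set $\Ji\subset\Ci(\X)$ that contains the constant chains. For a jump rule $\Ji$, and a closed real interval $I$ of positive length with set of finite endpoints $\partial I$, we define
\begin{align*}
\Pi_\Ji&:=\big\{\pi\in\Pi_\ast(\X):\pi[t]\in\Ji\ \forall t\in I(\pi)\big\},\\
\Di_{I,\Ji}&:=\big\{\pi\in\Pi_\Ji:\hat I(\pi)=I\cup\{-\infty,\infty\},\ \pi[t]\mbox{ is constant }\forall t\in\partial I\big\}.
\end{align*}
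If $\Ji$ consists of the segments of a proper betweenness, then these are the spaces $\Pi(\X)$ and $\Di_I(\X)$ of \cite{FS23}; see Lemma~\ref{L:fill}. In particular, words of length two give the J1 topology, and line segments in $\R$ give the M1 topology.

\subsection{Polishness}

We call $e$ a \emph{piece} of $c$ if $c=aeb$ for some chains $a,b$. Replacing $a$ by $ae^-$ and $b$ by $e^+b$, we can always take this concatenation to be matched. A set $U\subset\Ci(\X)$ is \emph{hereditary} if it contains all pieces of its elements. Consider the following condition on a jump rule.
\begin{itemize}
\item[(P)] There are open hereditary sets $U_n,V_n\subset\Ci(\X)$ such that
\begin{equation}\label{P}
\Ji=\big\{c\in\Ci(\X):\mbox{for each $n\geq1$, if $c\in U_n$ then $c\in V_n$}\big\}.
\end{equation}
\end{itemize}
Our first main result makes no assumption on the rule.

\begin{theorem}[Polishness of path space]\label{T:Pol}
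Let $\Ji$ be a jump rule on a metrisable space $\X$. Then $\Pi_\Ji$ is Polish if and only if $\X$ is Polish and $\Ji$ satisfies {\rm(P)}. In this case, $\Di_{I,\Ji}$ is Polish too.
\end{theorem}

On a fixed interval, the criterion must take into account which chains can be traversed without leaving gaps in the domain. Set
\[
\Ti^\circ_\Ji:=\big\{\pi[0,1]:\pi\in\Pi_\Ji,\ \hat I(\pi)=[0,1]\big\},
\]
and let $\Ti_\Ji$ be the closure of this set. For $\Ti\subset\Ci(\X)$, we call $U$ \emph{$\Ti$-hereditary} if $e\in U$ whenever $U$ contains a matched concatenation $aeb$ with $a,b\in\Ti$. We call $\Ji$ \emph{locally connecting} if, whenever $x_n\to x$ and $z_n\to x$, there are for large $n$ chains $a_n\in\Ti^\circ_\Ji$ from $x_n$ to $z_n$ with $\diam a_n\to0$. Since $\Ti^\circ_\Ji$ contains all continuous curves, every rule on a locally path connected space, such as a normed space or a manifold, is locally connecting.

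\begin{theorem}[Polishness on a fixed interval]\label{T:fix}
Let $\Ji$ be a locally connecting jump rule. Then $\Di_{I,\Ji}$ is Polish if and only if $\X$ is Polish and (\ref{P}) holds for some open $\Ti_\Ji$-hereditary sets $U_n,V_n$.
\end{theorem}

In two important cases, the criterion is easy to check.

\begin{cor}[Closed and hereditary rules]\label{C:her}
Let $\Ji$ be a jump rule.
\begin{enumerate}
\item If $\X$ is Polish and $\Ji$ is closed, then $\Pi_\Ji$ and $\Di_{I,\Ji}$ are Polish.
\item If $\Ji$ is hereditary and one of the spaces $\Ji$, $\Pi_\Ji$, $\Di_{I,\Ji}$ is Polish, then all three are.
\end{enumerate}
\end{cor}

For example, let $\phi\colon\X^2\to C([0,1],\X)$ be an endpoint continuous path function in the sense of \cite{CF19}. This means that $\phi$ is continuous, $\phi(x,z)$ goes from $x$ to $z$, and $\phi(x,x)$ is constant. Since the endpoints of a chain depend continuously on the chain, the chains $\phi(x,z)$ form a closed rule, and part~(i) applies.

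For rules that are not hereditary, it is not enough that $\Ji$ is Polish. The next result shows that the real cadlag functions without a jump of size exactly one do not form a Polish space in the M1 topology.

\begin{prop}[Prescribed jump sizes]\label{P:size}
Let $0\in S\subset[0,\infty)$, and let $\Ji$ consist of the oriented line segments in $\R$ with length in $S$. Then each of $\Pi_\Ji$ and $\Di_{I,\Ji}$ is Polish if and only if $S$ contains the limits of its decreasing sequences.
\end{prop}

The loss of Polishness has a probabilistic consequence. Recall that a metrisable space is a \emph{Prokhorov space} if each weakly compact set of Radon probability measures on it is tight.

\begin{cor}[Prokhorov's theorem]\label{C:Pro}
If $\X$ is Polish and $\Ji$ is a Borel jump rule, then $\Pi_\Ji$ is a Prokhorov space if and only if $\Ji$ satisfies {\rm(P)}.
\end{cor}

\subsection{Metrics based on ordered tuples}

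We call a chain $c$ \emph{$m$-rigid} if no other chain has the same $m$-tuples. Our second main result is the following.

\begin{theorem}[Metrics on path space]\label{T:met}
Let $\Ji$ be a jump rule on a metrisable space $\X$, and let $m\geq2$. Then $d\tu m$ is a metric generating the Skorokhod topology on $\Pi_\Ji$ if and only if each element of $\Ji$ is $m$-rigid.
\end{theorem}

We say that a chain \emph{visits each point at most $r$ times} if it has no tuple of the form $(x,y_1,x,y_2,\ldots,y_r,x)$ with $y_i\neq x$ for all $i$. Elements of $\Kt(\X)$ have this property with $r=1$.

\begin{theorem}[Optimal length of the tuples]\label{T:visit}
Set $m_1:=2$ and $m_r:=2r+1$ for $r\geq2$. Each chain that visits each point at most $r$ times is $m_r$-rigid. If $\X$ has at least three points, then for no $r$ can $m_r$ be replaced by a smaller number.
\end{theorem}

\subsection{Betweennesses and laglad functions}\label{S:bet}

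A \emph{betweenness} \cite{FS23} assigns to all $x,z\in\X$ a \emph{segment} $\seg{x,z}=\seg{z,x}\subset\X$ containing $x$, such that for each $y\in\seg{x,z}$, the sets $\seg{x,y}$ and $\seg{y,z}$ have intersection $\{y\}$ and union $\seg{x,z}$. The segment from $x$ to $z$ is totally ordered by declaring $y\leq y'$ if $y\in\seg{x,y'}$ \cite[Lemma~1.5]{FS23}. We call a betweenness \emph{admissible} if each ordered segment belongs to $\Kt(\X)$, and $\diam\seg{x_n,z_n}\to0$ whenever $x_n$ and $z_n$ have a common limit. In this case, we let $\Si\subset\Ci(\X)$ be the set of ordered segments, and $\Si_2$ the set of concatenations $\seg{x,y}\seg{y,z}$.

A \emph{laglad function} consists of a nonempty closed set $\hat I\subset[-\infty,\infty]$ and maps $f^-,f^0,f^+$ from $I:=\hat I\cap\R$ to $\X$, all three of which tend to $f^-(t)$ from the left and to $f^+(t)$ from the right at each $t\in I$. It is \emph{cadlag} if $f^0=f^+$. In \cite{FS23}, the filled graph of a cadlag function is the union of the sets $\seg{f^-(t),f^+(t)}\times\{t\}$ and the points $(\ast,t)$ with $t\in\hat I\setminus I$, ordered first by time and then along the segments. Admissibility is exactly what is needed for the metrics of \cite{FS23} to be defined on these graphs as elements of $\Kt(\Ri(\X))$.

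\begin{lemma}[Filled graphs]\label{L:fill}
A betweenness is admissible if and only if the filled graphs of all cadlag functions belong to $\Kt(\Ri(\X))$. In this case they form the space $\Pi_\Si$. Moreover, each laglad function then defines a path with jumps $\seg{f^-(t),f^0(t)}\seg{f^0(t),f^+(t)}$, and these paths form the space $\Pi_{\Si_2}$.
\end{lemma}

\begin{theorem}[General betweennesses]\label{T:bet}
For each admissible betweenness, $\dpa$ and $\dt$ generate the same topology on $\Pi_\Si$. Each of the spaces $\Pi_\Si$ and $\Di_{I,\Si}$ is Polish if and only if $\Si$ is Polish. If $\X$ is Polish, then this holds whenever $\Si$ is closed in $\Ci(\X)$. Proper betweennesses are admissible with $\Si$ closed, and so is the geodesic betweenness of every metric space with unique geodesics.
\end{theorem}

Here is an example. Fix a nonempty set $A\subset\R$. For $x,z\in\R^2$, let $\seg{x,z}$ be the line segment if $x_1=z_1\in A$, and $\{x,z\}$ otherwise. This betweenness is admissible but not proper. We will check that its path space is Polish if and only if $A$ is both an $F_\sigma$-set and a $G_\delta$-set. Thus properness is not necessary (take $A=\{0\}$), but cannot simply be omitted (take $A=\mathbb Q$).

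\begin{theorem}[Laglad paths]\label{T:lag}
For each admissible betweenness, $d\tu3$ and $\dt$ generate the same topology on $\Pi_{\Si_2}$. If $\X$ has at least two points, then $\dpa$ is not a metric on this space. Each of the spaces $\Pi_{\Si_2}$ and $\Di_{I,\Si_2}$ is Polish if and only if $\Si_2$ is Polish. This holds whenever $\X$ is Polish and $\Si$ is closed.
\end{theorem}

Here laglad functions that define the same path are identified. For the trivial betweenness $\seg{x,z}=\{x,z\}$ and for line segments, the path determines $f^-$ and $f^+$, and it determines $f^0(t)$ at all times when this value lies outside $\seg{f^-(t),f^+(t)}$.

\subsection{Compactness criteria}

For a chain $c$ and $\eps>0$, let $N_\eps(c)$ be the supremum of all $n\geq0$ for which $c$ has a tuple $(x_0,\ldots,x_n)$ with $d(x_{i-1},x_i)\geq\eps$ for $1\leq i\leq n$. Below, suprema involving $\pi[s,t]$ are taken over those cases where this chain is defined, and $\sup\emptyset:=0$.

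\begin{theorem}[Compactness criterion]\label{T:comp}
Let $\Ji$ be a closed jump rule. A set $\Ai\subset\Pi_\Ji$ is precompact in $\Pi_\Ji$ if and only if the following conditions hold for all $T,\eps\in(0,\infty)$.
\begin{enumerate}
\item The ranges of the chains $\pi[-T,T]$ with $\pi\in\Ai$ lie in one compact subset of $\X$.
\item $\sup_{\pi\in\Ai}N_\eps(\pi[-T,T])<\infty$.
\item There is a $\delta\in(0,\eps]$ such that for all $\pi\in\Ai$ and $t\in I(\pi)\cap[-T,T]$,
\[
\inf_{\delta\leq h\leq\eps}\dt\big(\pi[t-h,t+h],\Ji\big)<\eps.
\]
\end{enumerate}
\end{theorem}

For the laglad version of the J1 topology, this takes a familiar form, with four points in place of the classical three. Let $m_{T,\delta}(\pi)$ be the supremum of $d(x_0,x_1)\wedge d(x_1,x_2)\wedge d(x_2,x_3)$ over all $(x_0,\ldots,x_3)\in\pi[s,u]\tu4$ with $-T\leq s\leq u\leq T$ and $u-s\leq\delta$.

\begin{cor}[Compact sets of laglad paths]\label{C:lag}
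For the trivial betweenness, a set $\Ai\subset\Pi_{\Si_2}$ is precompact if and only if for each $T<\infty$, it satisfies condition~(i) above and $\lim_{\delta\to0}\sup_{\pi\in\Ai}m_{T,\delta}(\pi)=0$.
\end{cor}

\subsection{Discussion}

The distance (\ref{dtot}) is a version of the classical Fr\'echet distance between curves. Spaces of functions with an excursion attached to each jump go back to Whitt \cite[Chapter~15]{Whi02}. Lifshits and Vysotsky \cite{LV20} described the completion of the space of cadlag functions in Skorokhod's metric. Chevyrev, Korepanov, and Melbourne \cite{CKM24} showed that their \emph{decorated paths} in $\R^d$ form a complete separable space, which is this completion; see \cite{BFS26} for a recent application. On a fixed interval, these spaces play the role of our $\Pi_\ast(\X)$, and we claim no novelty for the completeness and separability of the ambient space. Our question is which restrictions on the jumps preserve Polishness. We are not aware of an earlier necessary and sufficient condition.

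Formula (\ref{P}) says that $\Ji$ is a $\mathbf\Pi^0_2$-set, in the sense of Scott and Selivanov, for the non-Hausdorff topology formed by the open hereditary sets. Lemmas \ref{L:open} and \ref{L:image} below adapt facts from de Brecht's theory of quasi-Polish spaces \cite{Bre13}. The combinatorics of words behind Theorems \ref{T:met} and \ref{T:visit} is due to Simon \cite{Sim75,SS83}: Lemma~\ref{L:Simon} is a variant of his theorem on common superwords, and the counting step in the proof of Theorem~\ref{T:visit} is a standard way to recover a word from its subwords. We include proofs of all of these. The use of ordered tuples, and the strategy of exhibiting path space as a $G_\delta$-set in a space of ordered objects, come from \cite{FS23}.

Two points in \cite{FS23} need correction, which is one reason why we develop the basic theory from the start. First, \cite[Prop.~3.5]{FS23} states that $\dt=\sup_md\tu m$ on $\Kt(\X)$, and this is used there to compare $\dt$ with $\dpa$. However, the real words $(0,1)$ and $(0,-1)$ have $\dt=2$, while $d\tu m=1$ for all $m$. Our Proposition~\ref{P:rigid} replaces this step. Second, \cite[Lemma~2.24]{FS23} does not ensure that a jump fills its whole segment, and this affects the compactness criterion \cite[Thm~1.12]{FS23}. The paths $\{(0,0),(1,1/n)\}$ satisfy that criterion, but have no M1 convergent subsequence, since their limit jumps from $0$ to $1$ without visiting the points in between. Theorem~\ref{T:comp} gives a criterion that is valid for all proper betweennesses, and Theorem~\ref{T:bet} confirms the two conclusions of \cite[Thm~1.9]{FS23} discussed above. The elementary lemmas that we quote from \cite{FS23} do not depend on these two points.

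On path space, our two main results are complete characterisations. On a fixed interval, we do not have a necessary and sufficient condition for Polishness if the rule is neither hereditary, nor closed, nor locally connecting, and we claim only the sufficiency part of Theorem~\ref{T:met}.

\subsection{Outline of the proofs}

Section~\ref{S:chain} proves Proposition~\ref{P:chain} and Lemma~\ref{L:glue}, and shows that a jump of a limit path is approximated by what nearby paths do in a short window of time. Section~\ref{S:tuple} studies rigidity and proves Theorem~\ref{T:visit}. The remaining results are proved in Section~\ref{S:main}. The key to Theorems \ref{T:Pol} and \ref{T:fix} is the map $\pi\mapsto\pi[t]$. It is not continuous for $\dt$, because a jump of a nearby path may be close to just a piece of $\pi[t]$. For the topology of open hereditary sets, however, it is both continuous and open. Continuity gives the sufficiency of (P), and openness gives its necessity.

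\section{Chains and paths}\label{S:chain}

\subsection{The space of chains}

We use standard facts about the Hausdorff metric without comment. In particular, a family of nonempty compact sets is precompact if and only if its members lie in one compact set \cite[Lemma~2.12]{FS23}. For $p\leq q$ in a line, the \emph{retraction} onto $[p,q]$ is the map $r\mapsto(r\vee p)\wedge q$.

\begin{lemma}[Basic estimates]\label{L:basic}
The function $\dt$ is a pseudometric. It bounds $d\tu m$ as well as the distances between first points and between last points, and $\dt(ab,a'b')\leq\dt(a,a')\vee\dt(b,b')$. A continuous map $\psi$ between metric spaces induces a continuous map between their spaces of chains.
\end{lemma}

\begin{proof}
Let $R$ and $R'$ be monotone correspondences between $L_1,L_2$ and between $L_2,L_3$. Taking closures preserves monotonicity and distortion, so we may assume that they are closed. For $q\in L_2$, the sections $A_q:=\{p:(p,q)\in R\}$ and $B_q:=\{r:(q,r)\in R'\}$ are nonempty and compact. If $q<q'$, then $A_q\leq A_{q'}$ and $B_q\leq B_{q'}$ elementwise. Hence
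\[
\bigcup_{q\in L_2}\big(A_q\times\{\min B_q\}\big)\cup\big(\{\max A_q\}\times B_q\big)
\]
is a monotone correspondence between $L_1$ and $L_3$. Its distortion is at most the sum of those of $R$ and $R'$, which proves the triangle inequality.

Choosing for each $p\in L_1$ one partner under $R$ gives a nondecreasing map from $L_1$ to $L_2$, and similarly in the other direction. This gives $d\tu m\leq\dt$. Every monotone correspondence contains the pair of minima and the pair of maxima, and correspondences can be concatenated. This gives the other two estimates. Finally, if $K$ is the range of a chain and $\eps>0$, then by compactness there is a $\rho>0$ such that $\psi(x)$ and $\psi(x')$ are $\eps$-close whenever $x\in K$ and $d(x,x')<\rho$. So the induced map is well defined and continuous.
\end{proof}

\begin{lemma}[Approximation by words]\label{L:word}
Let $\ga\colon L\to\X$ parametrise $c$, and let $\eps>0$. There is a nonempty finite set $P\subset L$ with $|P|\leq N_\eps(c)+1$ such that $\dt(\ga|_P,\ga|_M)\leq\eps$ for each closed set $M$ with $P\subset M\subset L$. If $c$ has distance less than $\eps/2$ to a word of length $k$, then $N_\eps(c)<k$. In particular, words are dense and $N_\eps(c)<\infty$.
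\end{lemma}

\begin{proof}
Set $p_0:=\min L$ and $p_{i+1}:=\min\{p\geq p_i:d(\ga(p),\ga(p_i))\geq\eps\}$, for as long as this set is nonempty. The procedure stops, since an infinite increasing sequence would converge in $L$, contradicting the continuity of $\ga$. Let $P$ be the set of the $p_i$, and match each $p\in M$ with the largest $p_i\leq p$. For the second claim, a tuple of $c$ with successive distances at least $\eps$ is at distance less than $\eps/2$ from a tuple of the word. Successive entries of the latter differ, so it has at most $k$ entries.
\end{proof}

We write tuples as words, and say that a word $v$ of length $k$ \emph{occurs} in $c$ if $v\in c\tu k$. Note that an occurrence may use a position repeatedly. A word is \emph{reduced} if successive letters are distinct. For a nonempty finite subset $F$ of the range of $c$, let $c_F$ be the restriction of $\ga$ to $\ga^{-1}(F)$. Then
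\begin{equation}\label{cF}
c_F\tu m=c\tu m\cap F^m\qquad(m\geq1).
\end{equation}
Distances between chains in $F$ take only finitely many values, so by Lemma~\ref{L:word}, $c_F$ is given by a word, which we may take to be reduced. It is the unique longest reduced word over $F$ that occurs in $c$. In particular, it does not depend on $\ga$.

\begin{lemma}[Finite restrictions]\label{L:fin}
If $c$ and $e$ have the same range and $c_F=e_F$ for all nonempty finite subsets $F$ of it, then $c=e$. In particular, a chain is determined by its tuples.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $F$ contain the letters of the two words that Lemma~\ref{L:word} provides for $c$ and $e$. Then $\dt(c,c_F)\leq2\eps$ and $\dt(e,e_F)\leq2\eps$, so $\dt(c,e)\leq4\eps$.
\end{proof}

\begin{lemma}[Completeness and compactness]\label{L:comp}
If $d$ is complete, then so is $\dt$. For any $d$, a set $\Ai\subset\Ci(\X)$ is precompact if and only if the ranges of its elements lie in one compact set and $\sup_{c\in\Ai}N_\eps(c)<\infty$ for each $\eps>0$.
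\end{lemma}

\begin{proof}
For completeness, it suffices to show that words $w_n$ with $\dt(w_n,w_{n+1})<2^{-n}$ converge. We inductively choose parametrisations $\ga_n$ of $w_n$ on finite lines $L_n$. Given $\ga_n$, let $L_{n+1}$ be a monotone correspondence of distortion less than $2^{-n}$ between $L_n$ and the positions of $w_{n+1}$, equipped with the product order. Its second projection yields $\ga_{n+1}$. Its first projection is a nondecreasing surjection $L_{n+1}\to L_n$. The inverse limit $L\subset\prod_nL_n$ of these surjections is a line in the product order, and projects onto each $L_n$. Viewed as maps on $L$, the $\ga_n$ converge uniformly, and their limit parametrises the limit of the $w_n$.

Assume that $\Ai$ satisfies the two conditions, with compact set $K$. By Lemma~\ref{L:word}, for each $\eps$ it lies within distance $\eps$ of the compact set of words over $K$ of some bounded length. So $\Ai$ is totally bounded in the complete space $\Ci(K)$. Conversely, let $\Ai$ be precompact. The first condition follows from $d\tu1\leq\dt$. For the second, cover $\Ai$ by finitely many open balls of radius $\eps/2$ around words and apply Lemma~\ref{L:word}.
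\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:chain}]
Combine Lemmas \ref{L:basic}--\ref{L:comp}. For independence of the metric, take for $\psi$ the identity. For separability, use words over a countable dense set.
\end{proof}

\subsection{Pieces}

Let $\Sub(c)$ denote the set of pieces of $c$.

\begin{lemma}[The set of pieces]\label{L:sub}
If $\ga$ parametrises $c$, then the map $(p,q)\mapsto\ga|_{[p,q]}$, defined for $p\leq q$, is continuous with image $\Sub(c)$. The set $\Sub(c)$ is compact, and the Hausdorff distance between $\Sub(c)$ and $\Sub(c')$ is at most $\dt(c,c')$.
\end{lemma}

\begin{proof}
Choose open intervals around $p$ and $q$ on which $\ga$ oscillates by less than $\eps$, and let $p'\leq q'$ lie in these intervals. The retractions show that both $\ga|_{[p,q]}$ and $\ga|_{[p',q']}$ are within distance $\eps$ of $\ga|_{[p\wedge p',q\vee q']}$. So the map is continuous, and its image $S(\ga)$ is compact.

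Let $R$ be a monotone correspondence for $\ga$ and $\ga'$. Given $p\leq q$, choose $(p,p')\leq(q,q')$ in $R$. Then $R\cap([p,q]\times[p',q'])$ is a monotone correspondence between these two intervals. Hence the Hausdorff distance between $S(\ga)$ and $S(\ga')$ is at most $\dt(\ga,\ga')$, and $S(\ga)$ depends only on $c$. Clearly $S(\ga)\subset\Sub(c)$. If $c=aeb$, then using the concatenated parametrisation we see that $e\in S(\ga)$.
\end{proof}

In particular, if $c_n\to c$ and $e_n\in\Sub(c_n)$, then a subsequence of the $e_n$ converges to a piece of $c$.

\begin{lemma}[Open sets]\label{L:open}
If $\X$ is separable, then each open set $O\subset\Ci(\X)$ is a countable union of sets $U\setminus V$ with $U,V$ open and hereditary.
\end{lemma}

\begin{proof}
Set $\theta(e,c):=\dt(e,\Sub(c))$. By Lemma~\ref{L:sub}, $\theta$ is 1-Lipschitz in each variable, and the sets
\[
U_{w,r}:=\{e:\theta(e,w)<r\},\qquad V_{w,r}:=\{e:\theta(w,e)>r\}
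\]
are open and hereditary. Let $c\in O$. We claim that for some rational $r>0$, each $e$ with $\theta(e,c)\vee\theta(c,e)<2r$ lies in $O$. Otherwise, there are $e_n\notin O$ with $\theta(e_n,c)\vee\theta(c,e_n)\to0$. A subsequence converges to a piece $e\notin O$ of $c$, and $\theta(c,e)=0$. Since $c$ and $e$ are pieces of each other, they have the same tuples, so $c=e$, a contradiction. Now take $w$ from a fixed countable dense set with $\dt(w,c)<r$. Then $c\in U_{w,r}\setminus V_{w,r}\subset O$.
\end{proof}

\subsection{Paths}

\begin{proof}[Proof of Lemma~\ref{L:glue}]
The tuples of $\pi[s,t]$ can be read off from those of $\pi$. Conversely, a word over $\Ri(\X)$ occurs in $\pi$ if and only if its times are nondecreasing and lie in $\hat I(\pi)$, and each block with a common finite time $t$ occurs in $\pi[t]$. So the first claim follows from Lemma~\ref{L:fin}.

Let $(\xi,\tau)$ parametrise a path. If $\tau(p_n)<t$ and $\tau(p_n)\to t$, then the only possible cluster point of the $p_n$ is $\min\tau^{-1}(t)$, so $\xi(p_n)\to\pi[t]^-$. Together with the symmetric statement, this proves that the condition is necessary.

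For sufficiency, parametrise $c_t\times\{t\}$ on a line $L_t$. For $t\in\hat I\setminus I$, let $L_t$ be a single point that is mapped to $(\ast,t)$. Order the disjoint union $L$ of the $L_t$ first by $t$ and then within $L_t$. Each subset of $L$ has a supremum, so $L$ is a line. Left continuity of the resulting map $L\to\Ri(\X)$ is in question only at points $\min L_t$ for which $t$ is a limit from the left of points in $\hat I$. There it follows from the assumption if $t\in\R$, and from the definition of $\Ri(\X)$ if $t=\infty$. Right continuity is symmetric.
\end{proof}

\begin{lemma}[Time windows]\label{L:win}
Let $\pi$ be a path, let $[t_1,t_2]\subset\R$ meet $I(\pi)$, and let $\eta>0$. For each sufficiently small $h>0$ and each $\delta\in(0,h]$, there is a neighbourhood $\mathcal N$ of $\pi$ in $\Pi_\ast(\X)$ such that $\pi'[s,u]$ is defined and
\[
\dt\big(\pi'[s,u],\pi[t_1,t_2]\big)\leq\eta
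\]
for all $\pi'\in\mathcal N$, $s\in[t_1-h,t_1-\delta]$, and $u\in[t_2+\delta,t_2+h]$.
\end{lemma}

\begin{proof}
Let $(\xi,\tau)$ parametrise $\pi$, and let $\kappa$ be the retraction onto $M:=\tau^{-1}([t_1,t_2])$. As $h\downarrow0$, the compact sets $M_h:=\tau^{-1}([t_1-2h,t_2+2h])$ decrease to $M$. So for small $h$, we have $d(\xi(p),\xi(\kappa(p)))\leq\eta/2$ for all $p\in M_h$.

Since the range of $\pi$ is compact, there is a $\rho>0$ with the following property. If $(x,t)$ lies in this range, $\ds((x,t),(x',t'))<\rho$, and one of $t,t'$ lies in $[t_1-h,t_2+h]$, then $|t-t'|<\delta$ and $d(x,x')<\eta/2$. Let $\dt(\pi,\pi')<\rho$, let $(\xi',\tau')$ parametrise $\pi'$, and let $R$ be a monotone correspondence of distortion less than $\rho$. Put $M':=\tau'^{-1}([s,u])$. Partners of points of $M$ lie in $M'$, and partners of points of $M'$ lie in $M_h$. Therefore $\{(\kappa(p),p'):(p,p')\in R,\ p'\in M'\}$ is a monotone correspondence between $M$ and $M'$, and its distortion for $\xi$ and $\xi'$ is at most $\eta$.
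\end{proof}

In the opposite direction, if $\mu_n$ are paths with $\hat I(\mu_n)\subset[t-\frac1n,t+\frac1n]$, then
\begin{equation}\label{coll}
\mu_n[t-\tfrac1n,t+\tfrac1n]\to c\quad\mbox{implies}\quad\mu_n\to c\times\{t\}.
\end{equation}
Indeed, this is clear for chains in $\X\times[-\infty,\infty]$ with a maximum metric, and we can apply Lemma~\ref{L:basic} to the natural continuous map from this space onto $\Ri(\X)$.

\section{Ordered tuples}\label{S:tuple}

\subsection{Rigidity and convergence}

Fix $m\geq2$. In this section, factors of words may be empty. For words $u,v$, we write $u\equiv v$ if the same words of length at most $m$ occur in both. Since letters may be repeated, this just says that $u\tu m=v\tu m$.

\begin{lemma}[Common superwords]\label{L:Simon}
If $u\equiv v$, then there is a word $w\equiv u$ in which both $u$ and $v$ occur.
\end{lemma}

\begin{proof}
Assume that $pu'\equiv pv'$, where the word $u'$ starts with the letter $x$ and $v'$ starts with $y$. We claim that
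\begin{equation}\label{dich}
pyu'\equiv pu'\quad\mbox{or}\quad pxv'\equiv pv'.
\end{equation}
If both fail, then there are words $\alpha y\beta$ and $\alpha'x\beta'$ of length at most $m$ that occur in neither $pu'$ nor $pv'$, such that $\alpha,\alpha'$ occur in $p$, $\beta$ occurs in $u'$, and $\beta'$ occurs in $v'$. The lengths of $\alpha'x\beta$ and $\alpha y\beta'$ add up to at most $2m$, so by symmetry we may assume that the first has length at most $m$. Since $u'$ starts with $x$, the word $\alpha'x\beta$ occurs in $pu'$, and hence in $pv'$. Now $\alpha'x$ does not occur in $p$, since otherwise $\alpha'x\beta'$ would occur in $pv'$. It follows that $\beta$ occurs in $v'$. Since $v'$ starts with $y$, so does $y\beta$. Thus $\alpha y\beta$ occurs in $pv'$. This contradiction proves (\ref{dich}).

Start with $p$ empty, $u'=u$, and $v'=v$. In the first case of (\ref{dich}), move the first letter of $v'$ to the end of $p$. In the second case, do the same with the first letter of $u'$. Each step preserves the properties that $pu'\equiv pv'\equiv u$, that $u$ occurs in $pu'$, and that $v$ occurs in $pv'$. When $u'$ or $v'$ has become empty, take $w:=pu'v'$.
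\end{proof}

\begin{prop}[Convergence to a rigid chain]\label{P:rigid}
If $c$ is $m$-rigid and $c_n\in\Ci(\X)$ satisfy $d\tu m(c_n,c)\to0$, then $\dt(c_n,c)\to0$.
\end{prop}

\begin{proof}
The ranges of the $c_n$ converge, so they lie in one compact set. It suffices to prove that each subsequence has a further subsequence that converges to $c$. We may therefore assume that for each $k$, the sets $c_n\tu k$ have a Hausdorff limit $A_k$. We will show that
\begin{equation}\label{Ak}
A_k\subset c\tu k\qquad(k\geq1).
\end{equation}
Taking $k=N_\eps(c)+2$, this implies $N_\eps(c_n)\leq N_\eps(c)$ for large $n$. By Lemma~\ref{L:comp}, the sequence is then precompact. Each cluster point has the same $m$-tuples as $c$ and hence equals $c$, as required.

To prove (\ref{Ak}), fix $v=v_1\cdots v_k\in A_k$ and a parametrisation $\ga\colon L\to\X$ of $c$. The letters of $v$ lie in the range of $c$. We will insert them into $c$ without creating new $m$-tuples. For a finite set $P\subset L$, call a map $\kappa\colon L\to\{0,\ldots,k\}$ \emph{good on $P$} if it is nondecreasing on $P$ and all $m$-tuples of the word
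\begin{equation}\label{ins}
\ga|_{P_0}\,v_1\,\ga|_{P_1}\cdots v_k\,\ga|_{P_k},\qquad P_i:=P\cap\kappa^{-1}(i),
\end{equation}
belong to $c\tu m$.

We first show that such a map exists for each $P$. Let $F$ consist of $\ga(P)$ and the letters of $v$. For each of the finitely many words $a\in c_F\tu m\cup\{v\}$, choose nondecreasing lists of parameters of $c_n$ whose images converge to $a$. For each $n$, merge these lists into one nondecreasing list. Along a subsequence, the pattern of merging is constant, and the images converge to a word $v'$ over $F$ in which all these words $a$ occur. The $m$-tuples of $v'$ are limits of $m$-tuples of the $c_n$, so $v'\equiv c_F$ by (\ref{cF}). By Lemma~\ref{L:Simon}, there is a word $w\equiv c_F$ in which $c_F$ and $v'$ occur, and hence also $\ga|_P$ and $v$. Let $f$ and $g$ be nondecreasing maps from $P$ and $\{1,\ldots,k\}$ to the positions of $w$ that realise these last two occurrences. Set $\kappa(p):=|\{i:g(i)\leq f(p)\}|$ for $p\in P$, and extend $\kappa$ arbitrarily. Then (\ref{ins}) occurs in $w$, so $\kappa$ is good on $P$.

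The maps that are good on $P$ form a closed subset of the compact space $\{0,\ldots,k\}^L$, which decreases as $P$ increases. Hence some $\kappa$ is good on all finite sets. The sets $L_i:=\kappa^{-1}(i)$ are then consecutive intervals. Omitting empty factors, define the chain
\[
e:=\ga|_{\ov L_0}\,v_1\,\ga|_{\ov L_1}\cdots v_k\,\ga|_{\ov L_k}.
\]
Each nondecreasing list in $\ov L_i$ is a limit of nondecreasing lists in $L_i$, as one sees by retracting onto closed subintervals of $L_i$. Since $c\tu m$ is closed, it follows that $e\tu m\subset c\tu m$. The opposite inclusion is clear. By rigidity $e=c$, so $v$ occurs in $c$.
\end{proof}

\subsection{Counting visits}

\begin{proof}[Proof of Theorem~\ref{T:visit}]
By Lemma~\ref{L:fin} and (\ref{cF}), it suffices for the first claim to show that reduced words $u,v$ with the same $m_r$-tuples are equal if each letter appears at most $r$ times in $u$.

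Let $r=1$. If some letter $x$ appeared twice in $v$, then both $xy$ and $yx$ would occur in $v$ for some $y\neq x$, and hence in $u$, which is impossible. So $u$ and $v$ list the same letters once each, and in the same order.

Let $r\geq2$. By a \emph{subsequence} of a word we mean an occurrence at strictly increasing positions. A subsequence of $u$ of length at most $r+1$ can be extended to a reduced subsequence of length at most $2r+1$, by inserting a letter between equal neighbours. The extension occurs in $v$ and, being reduced, is a subsequence of $v$. The same holds with $u$ and $v$ interchanged. So $u$ and $v$ have the same subsequences of length at most $r+1$, and in particular each letter appears equally often in both. If $u\neq v$, then we can write $u=pxu'$ and $v=pyv'$ with letters $x\neq y$. Let $x$ and $y$ appear $i$ and $j$ times in $p$, and $i+i'$ and $j+j'$ times in $u$. Then $x^{i+1}y^{j'}$ is a subsequence of $u$ but not of $v$, while $y^{j+1}x^{i'}$ is a subsequence of $v$ but not of $u$. Their lengths add up to at most $2r+2$, so one has length at most $r+1$, a contradiction.

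For optimality, let $x,y,z$ be distinct. The words $xy$ and $yx$ settle the case $r=1$. For $r\geq2$, set
\[
p:=(yx)^{r-1}y,\qquad q:=zxz,\qquad u:=pq,\qquad v:=pxq.
\]
Then $u$ and $v$ are distinct reduced words, and $u$ visits each point at most $r$ times. A shortest word that occurs in $v$ but not in $u$ has the form $\alpha x\beta$, where $\alpha$ occurs in $p$ but $\alpha x$ does not, and $\beta$ occurs in $q$ but $x\beta$ does not. All words over $\{x,y\}$ of length at most $2r-2$ occur in $p$, and all words over $\{x,z\}$ of length at most two occur in $q$. So $\alpha x\beta$ has length at least $(2r-2)+1+2=2r+1$. Thus $u\tu{2r}=v\tu{2r}$.
\end{proof}

For laglad functions, we can do better than the general bound $m_2=5$.

\begin{lemma}[Two injective chains]\label{L:two}
A matched concatenation $c=ab$ of $a,b\in\Kt(\X)$ is $3$-rigid.
\end{lemma}

\begin{proof}
Let $e\tu3=c\tu3$. It suffices to prove that $c_F=e_F$ for finite subsets $F$ of the range that contain $y:=a^+$. We have $c_F=u_1yu_2$, where each $u_i$ consists of distinct letters other than $y$. No word $yxy$ with $x\neq y$ occurs in $c$, so $e_F=v_1yv_2$, where $y$ does not appear in $v_1$ or $v_2$. For $x,x'\in F\setminus\{y\}$, the word $xx'$ occurs in $u_1$ if and only if $xx'y$ occurs in $c$, and likewise for $v_1$ and $e$. By the case $r=1$ above, $u_1=v_1$. In the same way $u_2=v_2$.
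\end{proof}

\section{Proofs of the main results}\label{S:main}

\subsection{Metrics on path space}

\begin{proof}[Proof of Theorem~\ref{T:met}]
Assume that the elements of $\Ji$ are $m$-rigid, and let $\pi\in\Pi_\Ji$. Since $m\geq2$, a chain $\pi'$ in $\Ri(\X)$ with the same $m$-tuples as $\pi$ is a path with $\hat I(\pi')=\hat I(\pi)$, and $\pi'[t]\tu m=\pi[t]\tu m$ for all $t\in I(\pi)$. So the two paths have the same jumps, and are equal by Lemma~\ref{L:glue}. Thus $\pi$ is $m$-rigid. The claim now follows from $d\tu m\leq\dt$ and Proposition~\ref{P:rigid}, applied to $\Ri(\X)$.

Conversely, assume that $c\in\Ji$ and $e\neq c$ have the same $m$-tuples. Choose words $w_n\to e$, and place the letters of $w_n$ at strictly increasing times in $(0,1/n)$. This gives paths $\pi_n\in\Pi_\Ji$, which converge to $e\times\{0\}$ by (\ref{coll}). They therefore converge to $c\times\{0\}\in\Pi_\Ji$ in $d\tu m$, but not in $\dt$.
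\end{proof}

\subsection{The jump map}

We prove Theorems \ref{T:Pol} and \ref{T:fix} together, using the following notation.
\begin{itemize}
\item[(A)] For Theorem~\ref{T:Pol}, let $\Ti^\circ$ be the set of words and $\Ti:=\Ci(\X)$. Put $I:=\R$, $t_0:=0$,
\[
Z:=\{\pi\in\Pi_\Ji:t_0\in I(\pi)\},\qquad E:=\{(\pi,t)\in\Pi_\ast(\X)\times\R:t\in I(\pi)\}.
\]
These sets are closed in $\Pi_\Ji$ and in $\Pi_\ast(\X)\times\R$, respectively.
\item[(B)] For Theorem~\ref{T:fix}, assume that $\Ji$ is locally connecting, and let $\Ti^\circ:=\Ti^\circ_\Ji$ and $\Ti:=\Ti_\Ji$. Fix $t_0$ in the interior $I^\circ$ of $I$. Put $Z:=\Di_{I,\Ji}$ and $E:=\ov Z\times I^\circ$, where the closure is taken in $\Pi_\ast(\X)$. All $\pi\in\ov Z$ satisfy $\hat I(\pi)=I\cup\{-\infty,\infty\}$.
\end{itemize}
In case (B), by adding constant stretches and rescaling time, we can realise each element of $\Ti^\circ$ on any compact interval of positive length, by a path in $\Pi_\Ji$ that is constant near both endpoints. So in both cases, $\Ti^\circ$ contains the constant chains, is closed under matched concatenation, and has closure $\Ti$. Moreover:
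\begin{equation}\label{ends}
\parbox{0.85\textwidth}{if $a\in\Ti$, $x_n\to a^-$, and $z_n\to a^+$, then for large $n$ there are $a_n\in\Ti^\circ$ from $x_n$ to $z_n$ such that $a_n\to a$.}
\end{equation}
To see this, approximate $a$ by elements of $\Ti^\circ$, and correct their endpoints by attaching chains in $\Ti^\circ$ of vanishing diameter. In case (A) these are words of length two, and in case (B) they exist by assumption. By (\ref{ends}), $\Ti$ is also closed under matched concatenation.

The open $\Ti$-hereditary sets form a topology $\Oi$ on $\Ci(\X)$. For $V\subset\Ci(\X)$, let $V^\downarrow$ be the set of all $e$ such that $V$ contains a matched concatenation $aeb$ with $a,b\in\Ti$.

\begin{lemma}[The hereditary topology]\label{L:top}
If $V$ is open, then $V^\downarrow$ is the smallest element of $\Oi$ that contains $V$. The topology $\Oi$ is $T_0$, and it is second countable if $\X$ is separable.
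\end{lemma}

\begin{proof}
Since $\Ti$ contains the constants and is closed under matched concatenation, $V^\downarrow$ is the smallest $\Ti$-hereditary set containing $V$. If $aeb\in V$ is as above and $e_n\to e$, then (\ref{ends}) gives matched concatenations $a_ne_nb_n\to aeb$ with $a_n,b_n\in\Ti$. So $V^\downarrow$ is open. Letting $V$ run through a countable base of $\Ci(\X)$, we obtain a countable base of $\Oi$. Finally, for each word $v$, the chains in which $v$ does not occur form an open hereditary set. By Lemma~\ref{L:fin}, these sets distinguish any two chains.
\end{proof}

\begin{lemma}[Continuity of the jump map]\label{L:cont}
The map $(\pi,t)\mapsto\pi[t]$ is continuous from $E$ to $(\Ci(\X),\Oi)$.
\end{lemma}

\begin{proof}
Let $\pi[t]\in U\in\Oi$. By Lemma~\ref{L:win}, for small $h>0$ we have $\pi'[t-h,t+h]\in U$ for all $\pi'$ near $\pi$. In case (B), we take $h$ so small that $[t-h,t+h]\subset I^\circ$. Let $(\pi',t')\in E$ with $\pi'$ near $\pi$ and $|t'-t|<h$. It suffices to write $\pi'[t-h,t+h]$ as a matched concatenation $a\,\pi'[t']\,b$ with $a,b\in\Ti$. In case (A), this just says that $\pi'[t']$ is a piece.

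In case (B), we first note that $\pi'[s,u]\in\Ti$ for all $s\leq u$ in $I^\circ$. Indeed, by Lemma~\ref{L:win}, this chain can be approximated by chains $\pi''[s-\delta,u+\delta]\in\Ti^\circ$ with $\pi''\in Z$ and $\delta$ small. Now let $(\xi,\tau)$ parametrise $\pi'$, and let $a$ be the restriction of $\xi$ to the interval from $\min\tau^{-1}(t-h)$ to $\min\tau^{-1}(t')$. As $u\uparrow t'$, the points $\max\tau^{-1}(u)$ increase to $\min\tau^{-1}(t')$. By Lemma~\ref{L:sub}, $\pi'[t-h,u]\to a$, so $a\in\Ti$. The chain $b$ is obtained symmetrically.
\end{proof}

For $c\in\Ji$, let $\iota(c)\in\Di_{I,\Ji}$ be the path that has jump $c$ at time $t_0$, is constantly $c^-$ before $t_0$, and is constantly $c^+$ after $t_0$. The next lemma holds for any jump rule and any $I$ with $t_0\in I^\circ$.

\begin{lemma}[Paths with one jump]\label{L:one}
The map $\iota$ is a homeomorphism from $\Ji$ onto a closed subset of $\Pi_\Ji$. Hence, if $\Pi_\Ji$ or $\Di_{I,\Ji}$ is Polish, then so are $\Ji$ and $\X$.
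\end{lemma}

\begin{proof}
Continuity follows in the same way as (\ref{coll}). Assume that $\iota(c_n)\to\pi\in\Pi_\Ji$. Since $\iota(c_n)[t_0-h,t_0+h]=c_n$ for all $h>0$, Lemma~\ref{L:win} gives $c_n\to\pi[t_0]\in\Ji$, and therefore $\pi=\iota(\pi[t_0])$. For the last claim, note that the constant chains form a closed copy of $\X$ in $\Ji$.
\end{proof}

\begin{lemma}[Openness of the jump map]\label{L:lift}
The map $j(\pi):=\pi[t_0]$ is an open surjection from $Z$ onto $\Ji$, if $\Ji$ carries the topology induced by $\Oi$.
\end{lemma}

\begin{proof}
We have $j(\iota(c))=c$, so $j$ is onto. Let $W\subset Z$ be open, $\pi\in W$, and $c:=j(\pi)$. By Lemma~\ref{L:top}, it suffices to find an open ball $V$ around $c$ with $V^\downarrow\cap\Ji\subset j(W)$. Assume that there is none. Then there are $c_n\in\Ji\setminus j(W)$ and matched concatenations $a_nc_nb_n\to c$ with $a_n,b_n\in\Ti$. By Lemma~\ref{L:sub}, passing to a subsequence, we may assume that $a_n$ and $b_n$ converge. By (\ref{ends}), we can then replace them by elements of $\Ti^\circ$ with the same limits, such that $a_n$ goes from $c^-$ to $c_n^-$ and $b_n$ goes from $c_n^+$ to $c^+$. We still have $a_nc_nb_n\to c$.

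For large $n$, we construct $\mu_n\in\Pi_\Ji$ with $\hat I(\mu_n)\subset[t_0-\frac1n,t_0+\frac1n]$ and
\[
\mu_n[t_0]=c_n,\qquad\mu_n[t_0-\tfrac1n,t_0+\tfrac1n]=a_nc_nb_n.
\]
In case (A), we place the letters of $a_n$ and $b_n$ at strictly increasing times in $(t_0-\frac1n,t_0)$ and $(t_0,t_0+\frac1n)$. In case (B), we realise $a_n$ and $b_n$ on the closures of these intervals by paths in $\Pi_\Ji$ that are constant near the endpoints. By (\ref{coll}), $\mu_n\to c\times\{t_0\}$.

Let $(\xi,\tau)$ parametrise $\pi$, and let $\pi^{\rm l}$ and $\pi^{\rm r}$ be its restrictions to the parameters $p\leq\min\tau^{-1}(t_0)$ and $p\geq\max\tau^{-1}(t_0)$. These paths have the constant jumps $c^-$ and $c^+$ at $t_0$, and $\pi=\pi^{\rm l}\,(c\times\{t_0\})\,\pi^{\rm r}$. Apply to their time coordinates increasing homeomorphisms that move $t_0$ to $t_0-\frac1n$ and $t_0+\frac1n$, respectively, are the identity outside a fixed compact subinterval of $I^\circ$, and tend uniformly to the identity. This gives paths $\pi^{\rm l}_n\to\pi^{\rm l}$ and $\pi^{\rm r}_n\to\pi^{\rm r}$. The concatenations $\pi_n:=\pi^{\rm l}_n\mu_n\pi^{\rm r}_n$ lie in $Z$, converge to $\pi$, and satisfy $j(\pi_n)=c_n$. So $c_n\in j(W)$ for large $n$, a contradiction.
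\end{proof}

\subsection{Polishness}

We use the fact that a subset of a Polish space is Polish if and only if it is a $G_\delta$-set \cite[Thm~3.11]{Kec95}. The following lemma is a consequence of results in \cite{Bre13}, but a direct proof is short.

\begin{lemma}[Open images]\label{L:image}
Let $Z$ be a nonempty Polish space, let $Y$ be a second countable $T_0$ space, and let $j\colon Z\to Y$ be continuous and open as a map onto $j(Z)$. Then there are open sets $U_n,V_n\subset Y$ such that $j(Z)=\bigcap_n\big((Y\setminus U_n)\cup V_n\big)$.
\end{lemma}

\begin{proof}
Fix a complete metric on $Z$, a countable base $\mathcal W\ni Z$ of nonempty open subsets of $Z$, and a countable base $\mathcal B$ of $Y$. For $W\in\mathcal W$, choose an open set $W^\ast\subset Y$ with $W^\ast\cap j(Z)=j(W)$, taking $Z^\ast:=Y$. Consider the following countably many conditions on a point $y\in Y$, indexed by $W\in\mathcal W$, $B\in\mathcal B$, and $n\geq1$.
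\begin{enumerate}
\item If $y\in W^\ast\cap B$, then $y\in W_1^\ast$ for some $W_1\in\mathcal W$ of diameter less than $1/n$ with $\ov W_1\subset W\cap j^{-1}(B)$.
\item If $y\in W^\ast$, then $y\in B$. This is imposed only when $j(W)\subset B$.
\end{enumerate}
Each is an implication between open sets, and each holds for all $y\in j(Z)$. Conversely, let $y$ satisfy all of them, and let $B_1,B_2,\ldots$ list the elements of $\mathcal B$ containing $y$, with repetitions if needed. Starting from $W_0:=Z$, (i) gives $W_n\in\mathcal W$ of diameter less than $1/n$ with $y\in W_n^\ast$ and $\ov W_n\subset W_{n-1}\cap j^{-1}(B_n)$. These sets have a common point $z$, and $j(z)\in B_n$ for all $n$. If $j(z)\in B\in\mathcal B$, then $j(W_n)\subset B$ for large $n$, so $y\in B$ by (ii). Thus $y$ and $j(z)$ have the same neighbourhoods, and $y=j(z)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:Pol} and \ref{T:fix}]
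Assume that $\Pi_\Ji$ is Polish in case (A), or that $\Di_{I,\Ji}$ is Polish in case (B). Then $Z$ is Polish, and so is $\X$ by Lemma~\ref{L:one}. By Lemmas \ref{L:top}, \ref{L:cont}, and \ref{L:lift}, we can apply Lemma~\ref{L:image} with $Y=(\Ci(\X),\Oi)$. This gives (\ref{P}) with $U_n,V_n\in\Oi$.

Conversely, assume that $\X$ is Polish and that (\ref{P}) holds with $U_n,V_n\in\Oi$. Then $\Pi_\ast(\X)$ is Polish by Proposition~\ref{P:chain}. By Lemma~\ref{L:cont}, the set
\begin{equation}\label{bad}
B:=\big\{(\pi,t)\in E:\pi[t]\notin\Ji\big\}
\end{equation}
is a countable union of differences of open subsets of $E$, and hence an $F_\sigma$-subset of $E$. Projection along a compact factor is a closed map, and $\R$ and $I^\circ$ are $\sigma$-compact. So the projection $B'$ of $B$ to the first coordinate is an $F_\sigma$-subset of $\Pi_\ast(\X)$.

In case (A), $\Pi_\Ji=\Pi_\ast(\X)\setminus B'$, which is therefore Polish. Now let $I$ be any closed interval of positive length. The condition $\hat I(\pi)=I\cup\{-\infty,\infty\}$ is closed. Since the sets $\{c:\diam c<1/n\}$ are open and hereditary, case (A) of Lemma~\ref{L:cont} shows that the paths that satisfy this condition and have constant jumps on $\partial I$ form a $G_\delta$-set $G$. We have $\Di_{I,\Ji}=\Pi_\Ji\cap G$, which completes the proof of Theorem~\ref{T:Pol}. In case (B), we have $\Di_{I,\Ji}=(\ov Z\setminus B')\cap G$, which completes the proof of Theorem~\ref{T:fix}.
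\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:her}]
Under the assumptions of (i), condition (P) holds by Lemma~\ref{L:open}. For (ii), by Lemma~\ref{L:one} and Theorem~\ref{T:Pol}, it suffices to treat the case that $\Ji$ is Polish. Then $\X$ is Polish, and $\Ji=\bigcap_nO_n$ with $O_n\subset\Ci(\X)$ open. By Lemma~\ref{L:sub}, the hereditary sets $V_n:=\{c:\Sub(c)\subset O_n\}$ are open. Since $\Ji$ is hereditary, $\Ji=\bigcap_nV_n$, so (P) holds with $U_n:=\Ci(\X)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:size}]
Write $\seg{x,z}$ for the line segment from $x$ to $z$. If $S$ contains the limits of its decreasing sequences, then $[0,\infty)\setminus S$ is a union of intervals $[\alpha,\beta)$. Countably many suffice, since the Sorgenfrey line is hereditarily Lindel\"of. The line segments form a closed rule, which satisfies (P) by Lemma~\ref{L:open}. Adding the implications ``if $\diam c<\beta$ then $\diam c<\alpha$'', we see that $\Ji$ satisfies (P). So both spaces are Polish.

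Conversely, if one of them is Polish, then by Theorems \ref{T:Pol} and \ref{T:fix}, (\ref{P}) holds with open $\Ti_\Ji$-hereditary sets. Let $r_k\in S$ decrease to $r$. If $\seg{0,r}\in U_n$, then for large $k$ the chain $\seg{0,r_k}=\seg{0,r}\seg{r,r_k}$ lies in $U_n\cap\Ji\subset V_n$. Since $\seg{r,r_k}$ is a continuous curve, it belongs to $\Ti_\Ji$, so $\seg{0,r}\in V_n$. Hence $\seg{0,r}\in\Ji$ and $r\in S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Pro}]
In case (A), Lemmas \ref{L:open} and \ref{L:cont} show that $(\pi,t)\mapsto\pi[t]$ is a Borel map into $\Ci(\X)$. So the set (\ref{bad}) is Borel, and $\Pi_\Ji$, being the complement of its projection, is coanalytic. Preiss \cite{Pre73} proved that a coanalytic subset of a Polish space is a Prokhorov space if and only if it is Polish. Now apply Theorem~\ref{T:Pol}.
\end{proof}

\subsection{Betweennesses and laglad functions}

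\begin{proof}[Proof of Lemma~\ref{L:fill}]
Assume that all filled graphs of cadlag functions lie in $\Kt(\Ri(\X))$. Functions defined at a single time show that segments lie in $\Kt(\X)$. Let $x_n,z_n\to x$, and consider the function on $\{0\}\cup\{1/n:n\geq1\}$ that jumps from $x_n$ to $z_n$ at time $1/n$ and equals $x$ at time zero. Compactness of its filled graph forces $\diam\seg{x_n,z_n}\to0$.

Conversely, let the betweenness be admissible. Then the chains $\seg{f^-(t),f^0(t)}\seg{f^0(t),f^+(t)}$ satisfy the condition of Lemma~\ref{L:glue} if and only if $(f^-,f^0,f^+)$ is laglad. This identifies $\Pi_{\Si_2}$ and, taking $f^0=f^+$, also $\Pi_\Si$. In the latter case, we can take for $L_t$ in the proof of Lemma~\ref{L:glue} the segment itself. The resulting parametrisation is an order preserving homeomorphism onto the filled graph, which therefore lies in $\Kt(\Ri(\X))$.
\end{proof}

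\begin{proof}[Proof of Theorem~\ref{T:bet}]
Segments are $2$-rigid by Theorem~\ref{T:visit}, so the first claim follows from Theorem~\ref{T:met}. By \cite[Lemma~2.17]{FS23} and symmetry, the order interval between points $y\leq y'$ of a segment is the ordered segment $\seg{y,y'}$. So $\Si$ is hereditary, and Corollary~\ref{C:her} gives the claims about Polishness.

For a proper betweenness, \cite[Lemma~2.22]{FS23} shows that segments lie in $\Kt(\X)$ and depend continuously on their endpoints with respect to $\dpa$. Since $\seg{x,x}=\{x\}$, it is admissible. If $\seg{x_n,z_n}\to c$ in $\Ci(\X)$, then $x_n\to c^-$ and $z_n\to c^+$, so $c$ has the same pairs as $\seg{c^-,c^+}$. By rigidity, $c\in\Si$.

The geodesic betweenness is admissible, since $\seg{x,z}$ is an isometric copy of $[0,d(x,z)]$ with its usual order. If $\seg{x_n,z_n}\to c$, then these geodesics lie in one compact set, and their constant speed parametrisations on $[0,1]$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. The limit is a geodesic that parametrises $c$, so $c\in\Si$.
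\end{proof}

We now check the example following Theorem~\ref{T:bet}. Consider the continuous maps that send $a\in\R$ to the line segment from $(a,0)$ to $(a,1)$, and to the word with these two letters. The preimages of $\Si$ are $A$ and $\R\setminus A$, so both are $G_\delta$-sets if $\Si$ is. Conversely, assume that both are $G_\delta$-sets. Then the vertical line segments (including points) with first coordinate in $A$ form a $G_\delta$-set, and so do the words $xz$ that do not satisfy $x_1=z_1\in A$. The union of these two sets is $\Si$.

\begin{proof}[Proof of Theorem~\ref{T:lag}]
The first claim follows from Lemma~\ref{L:two} and Theorem~\ref{T:met}. For $x\neq y$, the distinct chains $\seg{x,y}\seg{y,x}$ and $\seg{y,x}\seg{x,y}$ both have the Cartesian square of $\seg{x,y}$ as their set of pairs. Placing them at time zero proves the second claim. Since $\Si$ is hereditary, so is $\Si_2$, and Corollary~\ref{C:her} applies. It remains to show that $\Si_2$ is closed if $\Si$ is. Let $a_nb_n\to c$ be matched concatenations of segments. By Lemma~\ref{L:sub}, along a subsequence $a_n\to a$ and $b_n\to b$. Then $a,b\in\Si$, $a^+=b^-$, and $c=ab$.
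\end{proof}

\subsection{Compactness criteria}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
We first show that (i) and (ii) characterise precompactness in $\Pi_\ast(\X)$. By \cite[Lemma~2.8]{FS23}, (i) holds for all $T$ if and only if the ranges of the paths in $\Ai$ lie in one compact set $K\subset\Ri(\X)$. Assume this. Given $T$ and $\eps$, there is an $\eta>0$ such that two points of $K$ with times in $[-T,T]$ and positions at least $\eps$ apart have distance at least $\eta$ in $\ds$. So $N_\eps(\pi[-T,T])\leq N_\eta(\pi)$ for $\pi\in\Ai$.

Conversely, given $\eps$, there are $T$ and $\eta>0$ such that two points of $K$ have distance less than $\eps$ in each of the following cases: both times are less than $-T$; both are greater than $T$; both lie in $[-T,T]$, and the times and positions each differ by less than $\eta$. Consider a tuple of $\pi$ with successive distances at least $\eps$. Apart from at most $2+2T/\eta$ exceptions, its steps take place in $[-T,T]$ and change the position by at least $\eta$. Start at the beginning of the first such step, and from each such step select an endpoint at distance at least $\eta/2$ from the previously selected position. This gives
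\[
N_\eps(\pi)\leq2+2T/\eta+N_{\eta/2}\big(\pi[-T,T]\big),
\]
where the last term is omitted if it is undefined. Our claim now follows from Lemma~\ref{L:comp}. It remains to show that if the closure $\ov\Ai$ in $\Pi_\ast(\X)$ is compact, then $\ov\Ai\subset\Pi_\Ji$ if and only if (iii) holds for all $T$ and $\eps$.

Assume that $\ov\Ai\subset\Pi_\Ji$ and that (iii) fails for some $T$ and $\eps$. Choose $(\pi_n,t_n)$ that violate it for $\delta=1/n$. Along a subsequence, $(\pi_n,t_n)\to(\pi,t)$, where $t\in I(\pi)$ and $\pi[t]\in\Ji$. By Lemma~\ref{L:win}, for a small fixed $h\in(0,\eps]$ and all large $n$, the chain $\pi_n[t_n-h,t_n+h]$ is within distance $\eps/2$ of $\pi[t]$. This is a contradiction.

Assume now that (iii) holds. Let $\pi_n\in\Ai$ converge to $\pi$, let $t\in I(\pi)$, and choose $t_n\in I(\pi_n)$ with $t_n\to t$. Given $\eta>0$, let $h$ be as in Lemma~\ref{L:win} with $t_1=t_2=t$. Apply (iii) with $T:=|t|+1$ and $\eps:=\eta\wedge(h/2)$. This gives $\delta>0$ and, for large $n$, numbers $h_n\in[\delta,\eps]$ such that $\pi_n[t_n-h_n,t_n+h_n]$ is within distance $\eta$ of $\Ji$. For large $n$, these time windows contain $[t-\delta/2,t+\delta/2]$ and lie in $[t-h,t+h]$. Lemma~\ref{L:win} therefore gives $\dt(\pi[t],\Ji)\leq2\eta$. Since $\eta$ is arbitrary and $\Ji$ is closed, $\pi[t]\in\Ji$.
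\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:lag}]
Here $\Si_2$ is the closed rule of words of length at most three. Assume the condition on the modulus. Given $T$ and $\eps$, choose $\delta\leq\eps\wedge1$ such that $m_{T+1,2\delta}(\pi)<\eps/2$ for all $\pi\in\Ai$. Then $N_{\eps/2}(\pi[t-\delta,t+\delta])\leq2$ for $|t|\leq T$, whenever this chain is defined. Lemma~\ref{L:word} gives condition~(iii) of Theorem~\ref{T:comp}. If $k$ of these windows cover $[-T,T]$, then $N_\eps(\pi[-T,T])<3k$, which gives (ii).

Conversely, let $\delta$ be as in (iii). Each $4$-tuple in the definition of $m_{T,\delta}(\pi)$ occurs in $\pi[t-h,t+h]$ for some $t\in I(\pi)\cap[-T,T]$ and all $h\geq\delta$. It is therefore within distance $\eps$ of a $4$-tuple of a word of length at most three. The latter has two equal successive entries, so $m_{T,\delta}(\pi)\leq2\eps$ for all $\pi\in\Ai$.
\end{proof}

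\end{document}
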